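\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[in]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}[subsection]{Theorem}
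\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{eg}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}
\begin{document}

\title{The Manin constant in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Manin constant of an optimal newform quotient of a modular Jacobian is now known to be $1$
for elliptic curves, but it can exceed $1$ in higher dimension. We give an exact formula for it
with no restriction on the dimension, the level, or the character. For trivial character and
fourth power free level it is, apart from primes that divide the order of the rational torsion,
the index of the Hecke order in the endomorphism ring. The formula comes from a $q$-expansion
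principle: the Lie algebra of the N\'eron model consists of the derivatives at $\infty$ of modular
parametrizations. We bound the level that these parametrizations need, and show by example that,
in contrast to the case of elliptic curves, the level of the newform does not suffice throughout
an isogeny class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f=\sum a_mq^m$ be a normalized weight $2$ newform of level $n$ that is modular for a group
$H$ with $\Gamma_1(n)\subset H\subset\Gamma_0(n)$. It cuts out an optimal quotient
\[
\pi\colon J_H\twoheadrightarrow A
\]
of the Jacobian of $X_H$, and the order $\cO_f:=\bZ[a_1,a_2,\dots]$ acts on $A$. The pullbacks of
the N\'eron differentials of $A$ have integral $q$-expansions. The \emph{Manin constant} $c_\pi$
is their index in the lattice of all the elements of $\pi^*(H^0(A,\Omega^1))$ with this property.
The following prediction is due to Manin for elliptic curves; for its higher dimensional forms see
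\cite[Conj.~6.1.7]{CES03} and \cite[Conj.~3.12]{ARS06}.

\begin{conj}\label{conj}
Every optimal newform quotient $\pi$ has $c_\pi=1$.
\end{conj}

For elliptic curves, \v{C}esnavi\v{c}ius \cite[Thm.~1.2]{Ces18} proved that if $p^2\nmid n$, then
$\ord_p(c_\pi)=0$ and $\pi$ is smooth on N\'eron models over $\bZ_p$. Chi, Liu, and Nie
\cite{CLN26} have recently proved that $c_\pi=1$ for all elliptic curves. In higher dimension the
conjecture is false \cite[Thm.~5.10]{Ces18}, and the problem becomes that of finding the value of
$c_\pi$. The purpose of this paper is to solve this problem.

A \emph{parametrization of level $m$} of an abelian variety $A$ over $\bQ$ is a $\bQ$-morphism
$\psi\colon X_1(m)\to A$ with $\psi(\infty)=0$, or, equivalently, an element of $\Hom(J_1(m),A)$.
We set
\[
\partial\psi:=\tfrac{d\psi}{dq}(\infty)\in\Lie A
\qquad\text{and}\qquad
P_m(A):=\{\partial\psi : \psi\in\Hom(J_1(m),A)\}.
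\]
We view $\pi$ as a parametrization of level $n$. The lattices $P_m(A)$ can be computed with
modular symbols, and no integral model enters their definition.

\begin{thm}[Theorem \ref{formula}]\label{main}
Let $\pi\colon J_H\twoheadrightarrow A$ be an optimal newform quotient of any dimension $g$ and
any level $n$, and let $g_1$ be the genus of $X_1(n)$. Then
\[
c_\pi=[P_m(A):\cO_f\cdot\partial\pi]\qquad\text{with}\qquad m=n^{1+4g^3g_1}.
\]
If $f$ has trivial character and $p$ is a prime with $\ord_p(n)\le3$, or $p=2$ and
$\ord_2(n)\le4$, then
\[
\ord_p(c_\pi)=\ord_p\,[\Hom(J_1(n),A):\cO_f\cdot\pi],
\]
and if, in addition, $H=\Gamma_1(n)$ or $A(\bQ)[p]=0$, then
\[
\ord_p(c_\pi)=\ord_p\,[\End(A):\cO_f].
\]
At every prime $p\nmid c_\pi$, the map $\pi$ is smooth on N\'eron models over $\bZ_p$.
\end{thm}

One need not compute at the large level $m$: Theorem \ref{formula} expresses $c_\pi$ through the
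homology of $X_1(n)$ and of the $X_1(np)$ with $p\mid n$. We also deduce that mod $\fm$
multiplicity one implies the $\fm$-part of Conjecture \ref{conj} at every level, apart from one
Eisenstein case in residue characteristic $2$ (Theorem \ref{mult-one}). For $J_0(n)$ with
$p^2\nmid n$ this follows from \cite[Thm.~5.17]{Ces18}.

The proof has a global and a local half. The global half says that a fraction of a
parametrization is again a parametrization once its $q$-expansion is integral. This is the lifting
theorem of \cite{CLN26}, whose proof we carry over to higher dimension in \S\ref{curves}. It rests
on the unbounded denominators theorem \cite{CDT25}, and Chi, Liu, and Nie credit its idea to work
of Yin. The local half has to produce such fractions. For elliptic curves, Honda's theorem
\cite{Hon70} does this by recovering the formal group of the N\'eron model from the $L$-series
(see \cite{DN90} for extensions to real multiplication). In higher dimension that statement can
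fail at additive primes (see Theorem \ref{counter}). Our substitute, Proposition \ref{key}, is the
main new ingredient. It starts from an \emph{algebraic} curve on the N\'eron model and uses the
automaticity of algebraic power series \cite{DL87} to replace its logarithm by a finite
combination of Eichler integrals.

Before \cite{CLN26}, additive primes of elliptic curves were studied in \cite{Edi91} and
\cite{CNS24}. In higher dimension, the closest earlier results are \cite[Cor.~3.7]{ARS06} and
\cite[Thm.~5.19]{Ces18}, which give sufficient conditions for $p\nmid c_\pi$ when $p^2\nmid n$,
and \cite[Cor.~5.18]{Ces18}, which shows that such conditions also give $\End(A)=\cO_f$.

\subsection{A $q$-expansion principle for N\'eron models}
Stevens conjectured in \cite{Ste89} that $\Lie\cA=P_n(A)$ for every elliptic curve $A$ of
conductor $n$ with N\'eron model $\cA$, and this too is proved in \cite{CLN26}. We prove the same
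equality in any dimension when $f$ has trivial character, $n$ is fourth power free, and $A$ is any
member of the isogeny class on which $\cO_f$ acts (Theorem \ref{small}). We disprove it for a
simple abelian surface with $\ord_2(n)=5$ (Theorem \ref{counter}). What holds in general is
\[
\Lie\cA=\textstyle\bigcup_m P_m(A).
\]
Theorem \ref{principle} proves this for every modular abelian variety on which almost all Hecke
operators act, for instance, for $J_0(n)$ and $J_1(n)$. Corollary \ref{abelian} extends it to
base changes to abelian number fields, with arbitrary ramification.

\subsection{What is left open}
The surface of Theorem \ref{counter} is not the optimal quotient of $J_1(n)$. We do not know
whether levels higher than $n$ are ever needed for an optimal quotient; in particular, we do not
decide whether $c_\pi=[\End(A):\cO_f]$ always holds for $H=\Gamma_1(n)$. It does hold if
$\End(A)$ is Gorenstein (Corollary \ref{Gor}). The bound on $\ord_p(n)$ in Theorem \ref{small} is
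sharp for $p=2$, but we do not know whether it is sharp for odd $p$.

\subsection{Notation and conventions}
We view $\Gamma_1(m)$ and $\Gamma_0(m)$ inside $\SL_2(\bZ)$, write $q=e^{2\pi i\tau}$ for $\tau$
in the upper half plane $\fH$, and set $T^b:=\mat1b01$ and $T:=T^1$. We use the $\bQ$-model of
$X_1(m)$ that classifies embeddings of $\mu_m$, so that $\infty$ is a rational point with
parameter $q$; the curve $X_H$ is a quotient of $X_1(n)$ by diamond operators. A quotient of an
abelian variety is \emph{optimal} if its kernel is connected. We write $A_f$ for the optimal
quotient of $J_1(n)$ attached to $f$. Homomorphisms are over $\bQ$ unless stated otherwise.
Calligraphic letters denote N\'eron models, $\cA^0$ is the identity component, and $\widehat\cA$
is the formal group. The subscripts $(p)$ and $\fm$ denote localization and completion,
respectively.

\section{Modular parametrizations as formal curves}\label{curves}

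In this section we show that the denominator of a rational multiple of a parametrization can be
read off from its expansion at $\infty$ (Proposition \ref{lift}). Throughout, $A$ is any abelian
variety over $\bQ$.

\subsection{Curves in the formal group}\label{Cp}
For a prime $p$, the logarithm identifies $\widehat\cA(q\bZ_p[[q]])$ with a $q$-adically closed
$\bZ_p$-submodule
\[
C_p\subset q\,(\Lie A)_{\bQ_p}[[q]].
\]
The linear coefficients of its elements make up $(\Lie\cA)_{\bZ_p}$. It is stable under $\End(A)$
and under the Cartier operators (see \cite[Ch.~III]{Haz78})
\[
\textstyle V_d\colon\sum c_mq^m\mapsto\sum c_mq^{dm}
\qquad\text{and}\qquad
F_d\colon\sum c_mq^m\mapsto d\sum c_{dm}q^m .
\]
Moreover, $V_d\lambda\in C_p$ implies $\lambda\in C_p$. By applying $1-V_\ell F_\ell/\ell$ for all
primes $\ell\ne p$, we see that $C_p$ contains the \emph{$p$-typical part}
$\sum_ic_{p^i}q^{p^i}$ of each of its elements $\sum c_mq^m$.

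\subsection{Modular series}
We identify a parametrization of $A$ with the logarithm of its expansion at $\infty$. A
\emph{modular series of level $m$} is a $\lambda\in q\,(\Lie A)[[q]]$ that is a rational multiple
of a parametrization of level $m$; then $V_d\lambda$ is a modular series of level $dm$. Such a
$\lambda$ defines a holomorphic map $\fH\to(\Lie A)_\bC$, and its \emph{periods} form a
homomorphism
\[
\Gamma_1(m)\to H_1(A(\bC),\bQ),\qquad \gamma\mapsto\lambda(\gamma\tau)-\lambda(\tau),
\]
that kills the unipotent elements. The series $\lambda$ is a parametrization of level $m$ if and
only if these periods lie in $H_1(A(\bC),\bZ)$.

The next lemma is a form of a theorem of Fricke and Wohlfahrt \cite{Woh64}.

\begin{lemma}\label{gen}
For $m\mid m'$, the group $\Gamma_1(m)$ is generated by $\Gamma(m')$, $T$, and $\mat10m1$.
\end{lemma}

\begin{proof}
We work modulo $m'$. Taking powers of the two unipotent matrices separates the primes, so we may
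work modulo a power of a prime $\ell$. If $\ell\nmid m$, we obtain all the elementary matrices,
which generate $\SL_2$. If $\ell\mid m$, we use
$\mat abcd=\mat10{c/a}1\mat a00{1/a}T^{b/a}$. The same factorization of
$T\mat10{a-1}1=\mat a1{a-1}1$ supplies the diagonal factor.
\end{proof}

\begin{thm}[{\cite[Thm.~1.0.1]{CDT25}}]\label{CDT}
A holomorphic function on $\fH$ with expansion in $\bZ[[q]]$ that is modular of integral weight
for a finite index subgroup of $\SL_2(\bZ)$ and is meromorphic at the cusps is modular for a
congruence subgroup.
\end{thm}

\begin{prop}[compare with \cite{CLN26}]\label{lift}
A modular series $\lambda$ of level $m$ lies in $C_p$ if and only if some prime to $p$ integer
multiple of $\lambda$ is a parametrization of level $m$. In particular, $P_m(A)\subset\Lie\cA$.
\end{prop}

\begin{proof}
The curve $X_1(m)$ has a smooth $\bZ$-model whose completion along $\infty$ has coordinate ring
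$\bZ[[q]]$ (see \cite[proof of Lem.~6.1.6]{CES03}). By the N\'eron property, a parametrization
therefore lies in every $C_\ell$. This proves the `if' direction and the last claim.

Conversely, let $\lambda\in C_p$. After scaling by an integer prime to $p$, we may assume that
some $p^s\lambda$ is a parametrization. Then $\lambda\in C_\ell$ for every prime $\ell$, so the
holomorphic map $\psi:=\exp(\lambda)\colon\fH\to A(\bC)$ has its expansion in
$\widehat\cA(q\bZ[[q]])$. It is invariant under a finite index subgroup
$\Gamma\subset\Gamma_1(m)$ and extends to the cusps.

Choose an immersion $\cA\hookrightarrow\mathbb P^k_\bZ$ (see \cite[6.4/1]{BLR90}) and use
$\GL_{k+1}(\bZ)$ to move the zero section to $(1:0:\dots:0)$. Each affine coordinate $h$ of $\psi$
is a meromorphic modular function for $\Gamma$ that lies in $\bZ[[q]]$. It is algebraic over
$\bC(j)$, hence, having rational coefficients, over $\bQ(j)$. Thus, for some nonzero $b\in\bZ[j]$
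the product $bh$ is integral over $\bZ[j]$, so it has no pole on $\fH$. Theorem \ref{CDT} applies
to the product of $bh$ with a large power of the discriminant form $\Delta$, and shows that $h$ is
invariant under a congruence subgroup. Hence so is $\psi$. The periods of $\lambda$ are therefore
integral on a congruence subgroup. They vanish on unipotent elements, so, by Lemma \ref{gen},
they are integral on $\Gamma_1(m)$.
\end{proof}

\section{A $q$-expansion principle for N\'eron models}\label{q-exp}

We now prove that the inclusions $P_m(A)\subset\Lie\cA$ exhaust the N\'eron lattice
(Theorem \ref{principle}). In view of Proposition \ref{lift}, the task is to find modular series
in $C_p$ with prescribed linear coefficient.

\subsection{Modular abelian varieties}\label{modular}
Throughout \S\ref{q-exp}, $A$ is \emph{modular}, that is, isogenous to a product of varieties
$A_f$. We set $g:=\dim A$ and let $n$ be the least common multiple of the levels of these $f$. By
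\cite{Rib80}, the center $K$ of $\End(A)_\bQ$ is the product of the coefficient fields of the $f$,
one for each Galois orbit. The Fourier coefficients and the characters of the $f$ thus give
elements $a_m,\varepsilon(m)\in K$; here the character of $f$ vanishes at the primes that divide
its level. For a prime $\ell$ and a $v\in\Lie A$, we set
\begin{equation}\label{Euler}
L_\ell(X):=1-\frac{a_\ell}{\ell}X+\frac{\varepsilon(\ell)}{\ell}X^2
\qquad\text{and}\qquad
\lambda_v:=\sum_{m\ge1}\frac{a_mv}{m}\,q^m=\prod_\ell L_\ell(V_\ell)^{-1}(vq).
\end{equation}
The $m$-th coefficient of a cusp form is the first coefficient of its image under the $m$-th Hecke
operator. Hence the quotient map $J_1(n)\to A_f$ is $\lambda_v$ for a $v\neq0$, which spans
$\Lie A_f$ over the coefficient field. By composing with homomorphisms $A_f\to A$, we see that
every $\lambda_v$ with $v\in\Lie A$ is a modular series of level $n$.

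We call $A$ \emph{Hecke stable} if $a_\ell,\varepsilon(\ell)\in\End(A)$ for all but finitely many
primes $\ell$.

\begin{eg}
The Jacobians $J_H$ and their optimal newform quotients are Hecke stable. So is every modular $A$
whose newforms have trivial character. Indeed, the ring of integers of $K$ preserves the Tate
module $T_pA$ for almost all $p$. For each remaining $p$ and $\ell\nmid np$, the element $a_\ell$
acts as $\Frob_\ell+\ell\Frob_\ell^{-1}$, so it preserves $T_pA$ as well.
\end{eg}

We fix a prime $p$, set $G:=\cA^0_{\bF_p}$, and let $\varphi$ be the Frobenius endomorphism of $G$.

\begin{lemma}\label{Frob}
There is an integer $r\ge1$ such that
\begin{equation}\label{r}
Q(X):=rp\,L_p(X)\quad\text{lies in }\End(A)[X]\quad\text{and}\quad Q(\varphi)=0\text{ on }G.
\end{equation}
If $a_p,\varepsilon(p)\in\End(A)$, then one may take $r=p^g$, and even $r=1$ when $G$ is
semiabelian.
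\end{lemma}

\begin{proof}
Fix a prime $\ell\ne p$, and let $\rho_f$ be the $\ell$-adic representation in which the
arithmetic Frobenii have the coefficients of $f$ as traces. On our model of $X_1(n)$, the
Eichler--Shimura relation at a good prime $p'$ reads
$T_{p'}=\mathrm{Ver}+\langle p'\rangle\Frob$ (see \cite[\S3]{Gro90}). Thus the part of
$T_\ell A\otimes\overline{\bQ}_\ell$ on which $K$ acts through $f$ is a sum of copies of
$\rho_f^\vee(1)$. By \cite{Car86}, the polynomial $\det(1-X\Frob_p)$ on the inertia coinvariants
of $\rho_f$ is the $f$-component of $L_p(pX)$. Dually, $L_p(\Frob_p)$ kills the inertia
invariants of $(T_\ell A)_\bQ$, and these are $(T_\ell G)_\bQ$ by \cite[IX, \S2.2]{SGA7}.

Choose $r_0\ge1$ with $r_0pL_p\in\End(A)[X]$. The endomorphism $r_0pL_p(\varphi)$ kills the
$\ell$-primary part of the torsion group $G(\overline{\bF}_p)$. Its image is then a smooth
connected group without $\ell$-torsion, so it is unipotent. It is therefore killed by $p^g$, and
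it is trivial if $G$ is semiabelian.
\end{proof}

\subsection{The module $D$}\label{D}
We write $V:=V_p$ and $\fg:=(\Lie\cA)_{\bZ_p}$, and we set
\[
\textstyle D:=\bigl\{\sum_iv_iV^i\in(\fg[\frac1p])[[V]]\ :\
L_p(V)^{-1}\bigl(\sum_iv_iq^{p^i}\bigr)\in C_p\bigr\}.
\]
By \S\ref{Cp}, this is a $V$-adically closed $\bZ_p[[V]]$-module, and the constant term identifies
$D/VD$ with $\fg$. So any lift of a basis of $\fg$ is a $\bZ_p[[V]]$-basis of $D$. The $p$-typical
part of $\lambda_v$ is $L_p(V)^{-1}(vq)$, and a nonzero multiple of $\lambda_v$ lies in $C_p$.
Consequently,
\begin{equation}\label{lower}
p^t\fg[[V]]\subset D\qquad\text{for some }t\ge0.
\end{equation}
A theorem of Honda type would say that $D=\fg[[V]]$. What we can prove in general is that $D$ is
generated by polynomials.

\begin{prop}\label{key}
For $r$ as in \eqref{r}, we have $D\subset r^{-1}\fg[[V]]$. Every $v\in\Lie\cA$ is the constant
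term of a polynomial in $D\cap(\Lie A)[V]$.
\end{prop}

\begin{proof}
Choose \'etale coordinates on an affine neighborhood of the zero section of $\cA^0_{\bZ_p}$ that
vanish on this section, and pull back the line through the origin with velocity $v$. We obtain an
\'etale $\bZ_p[q]$-algebra $B$, a point $\gamma\in\cA^0(B)$, and a $\bZ_p[q]$-algebra map
$\iota\colon B\to\bZ_p[[q]]$ such that $\iota(\gamma)$ is a curve in $\widehat\cA$ with tangent
vector $v$. Let $\mu\in C_p$ be its logarithm. The elements of $\iota(B)$ are algebraic over
$\bQ_p(q)$.

The map $\iota$ extends to the $p$-adic completion $\widehat B$. By \'etaleness, $\widehat B$ has
a unique Frobenius lift $\sigma$ with $\sigma(q)=q^p$, and $\iota\circ\sigma=V\circ\iota$. Write
$Q=\sum b_iX^i$ and consider
\[
\textstyle\xi:=\sum_ib_i\cdot\sigma^i(\gamma)\in\cA^0(\widehat B).
\]
Modulo $p$, this point is $Q(\varphi)(\gamma)=0$, so its coordinates lie in $p\widehat B$. The
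differential of the logarithm of $\widehat\cA$ is integral, so the terms of degree $j$ of the
logarithm become integral after multiplication by $j$. The numbers $p^j/j$ lie in $p\bZ_p$ and
tend to $0$, so $\log\xi$ converges in $\fg\otimes p\widehat B$. By applying $\iota$, we get
\begin{equation}\label{alg}
L_p(V)\,\mu\in r^{-1}\fg\otimes_{\bZ_p}\iota(\widehat B).
\end{equation}
Let $v_i$ be the coefficient of $q^{p^i}$ in this series. The $p$-typical part of $\mu$ lies in
$C_p$, so $d:=\sum v_iV^i$ lies in $D$. It has $v_0=v$ and all $v_i\in r^{-1}\fg$. As $v$ runs
through a basis of $\Lie\cA$, the elements $d$ form a basis of $D$, and the first claim follows.

By a theorem of Denef and Lipshitz \cite[Thm.~3.1]{DL87}, if $\sum c_mq^m\in\bZ_p[[q]]$ is
algebraic over $\bQ_p(q)$, then the sequence $(c_m\bmod p^s)_m$ is $p$-automatic for every $s$. In
particular, there are only finitely many sequences $(c_{p^im}\bmod p^s)_m$ as $i$ varies. Each of
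them determines the next, so $(c_{p^i}\bmod p^s)_i$ is eventually periodic. Since
$\widehat B/p^s=B/p^s$, it follows from \eqref{alg} that the $v_i$ are eventually periodic modulo
$p^t\fg$, say with period $k\ge1$. Then $(1-V^k)d$ is congruent modulo $p^t\fg[[V]]$ to a
polynomial with constant term $v$ and with coefficients in $\Lie A$. By \eqref{lower}, this
polynomial lies in $D$.
\end{proof}

\begin{thm}\label{principle}
Every Hecke stable modular abelian variety $A$ satisfies $\Lie\cA=P_m(A)$ for some $m$. In
particular, an $\omega\in H^0(A,\Omega^1)$ extends to $\cA$ if and only if
$\psi^*\omega\in\bZ[[q]]\,dq$ for every parametrization $\psi$ of $A$.
\end{thm}

\begin{proof}
Fix a $v\in\Lie\cA$ and a prime $p$, and let $\sum v_iV^i\in D$ be a polynomial as in
Proposition~\ref{key}, so that $\mu:=L_p(V)^{-1}(\sum v_iq^{p^i})$ lies in $C_p$. Let $S$ be the
finite set of primes $\ell\ne p$ for which $a_\ell$ or $\varepsilon(\ell)$ is not in $\End(A)$. By
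\eqref{Euler},
\begin{equation}\label{global}
\sum_{m\text{ prime to }S\cup\{p\}}\frac{a_m}{m}V_m\mu
=\Bigl(\prod_{\ell\in S}L_\ell(V_\ell)\Bigr)\sum_iV^i\lambda_{v_i}.
\end{equation}
The left side lies in $C_p$, and the right side is a modular series with linear coefficient $v$.
By Proposition \ref{lift}, a prime to $p$ multiple of $v$ lies in the group $\bigcup_mP_m(A)$.
Since $p$ is arbitrary, so does $v$. As $\Lie\cA$ is finitely generated, one $m$ suffices. The last
claim follows because the constant term of $\psi^*\omega/dq$ is the value of $\omega$ on
$\partial\psi$.
\end{proof}

\begin{cor}\label{abelian}
For $A$ as in Theorem \ref{principle} and a finite abelian extension $F/\bQ$, the Lie algebra of
the N\'eron model of $A_F$ over $\cO_F$ consists of the vectors $\partial\psi$ for $F$-morphisms
$\psi\colon X_1(m)_F\to A_F$ with $\psi(\infty)=0$ and variable $m$.
\end{cor}

\begin{proof}
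The restriction of scalars $A':=\Res_{F/\bQ}A_F$ is the twist $A\otimes\bZ[\Gal(F/\bQ)]$. Over
$\overline{\bQ}_\ell$, its Tate module is a sum of twists of that of $A$ by Dirichlet characters,
so $A'$ is modular by Faltings' isogeny theorem. For almost all $\ell$, its elements $a_\ell$ and
$\varepsilon(\ell)$ are $a_\ell\otimes\Frob_\ell^{-1}$ and
$\varepsilon(\ell)\otimes\Frob_\ell^{-2}$, so $A'$ is Hecke stable. N\'eron models commute with
restriction of scalars \cite[7.6/6]{BLR90}, so the claim is Theorem \ref{principle} for $A'$.
\end{proof}

\section{The level of the parametrizations}\label{level}

This section measures the gap between $P_n(A)$ and $\Lie\cA$. We describe it by a finite
computation (Theorem \ref{finite}), prove that it vanishes at primes that do not divide $n$ too
often (Theorem \ref{small}), and show that it does not always vanish (Theorem \ref{counter}).

\subsection{The setup}\label{setup}
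Throughout \S\ref{level}, $f$ is a newform of level $n$, so $n\ge11$, and $A$ is isogenous to
$A_f$ and satisfies $\cO_f\subset\End(A)$. The ring $\cO_f$ contains the values of $\varepsilon$.
We fix a prime $p$, keep the notation of \S\ref{q-exp}, and let $g_1$ be the genus of $X_1(n)$.
The factor $A_f$ occurs only once in $J_1(n)$, so the $\lambda_v$ are all the modular series of
level $n$.

\subsection{Germs of periods}
We identify $A[p^\infty](\bC)$ with $H_1(A(\bC),\bQ)/H_1(A(\bC),\bZ_{(p)})$ and consider the group
of \emph{germs}
\[
\textstyle\cY:=\varinjlim_\Gamma\Hom(\Gamma,A[p^\infty](\bC)),
\]
where $\Gamma$ runs through the congruence subgroups of $\SL_2(\bZ)$ (a similar limit is used in
\cite{CDT25}). The group $\GL_2^+(\bQ)$ acts on $\cY$ on the right by
$(y|\alpha)(\gamma):=y(\alpha\gamma\alpha^{-1})$. Scalars act trivially, and each germ is fixed by
a congruence subgroup. We set $\delta:=\mat p001$ and $Vy:=y|\delta$.

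For $n\mid m$, the group $Y_m:=H^1(X_1(m)(\bC),A[p^\infty](\bC))$ consists of the homomorphisms on
$\Gamma_1(m)$ that kill the unipotent elements. By Lemma \ref{gen}, it injects into $\cY$. The
periods of a modular series $\lambda$ of level $m$ give a class $[\lambda]\in Y_m$, and
$[\lambda]|\alpha$ is the germ of the periods of $\lambda\circ\alpha$. In particular,
$[V\lambda]=V[\lambda]$. Proposition \ref{lift} says that
\begin{equation}\label{zero}
[\lambda]=0\qquad\text{if and only if}\qquad\lambda\in C_p.
\end{equation}
We set
\[
Z:=\{[\lambda_v]:v\in\Lie A\}\cong(\Lie A)/P_n(A)_{(p)}
\qquad\text{and}\qquad
R:=\Ker(Z[V]\to\cY).
\]
Thus $R$ is the module of \emph{relations} $x_0+Vx_1+\dots+V^kx_k=0$ with $x_i\in Z$.

In our setup the set $S$ of \eqref{global} is empty. That identity and passage to $p$-typical
parts show that a polynomial $\sum v_iV^i\in(\Lie A)[V]$ lies in $D$ if and only if
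$\sum V^i\lambda_{v_i}\in C_p$. By \eqref{zero}, this happens if and only if the
$[\lambda_{v_i}]$ form a relation. Proposition \ref{key} now gives
\begin{equation}\label{gap}
(\Lie\cA/P_n(A))_{(p)}\cong\{\text{constant terms $x_0$ of the elements of $R$}\},
\qquad v\mapsto[\lambda_v].
\end{equation}
If $[\lambda_v]$ is the constant term of a relation of degree at most $k$, then
$v\in P_{np^k}(A)_{(p)}$.

\begin{lemma}\label{basic}\hfill
\begin{enumerate}
\item[(a)] If \eqref{r} holds with $r=p^u$, then $p^{ug}R=0$. In particular, $p^{g^2}R=0$, and
$R=0$ if $A$ is semistable at $p$.
\item[(b)] If $x\in Z$ satisfies $V^kx=x$ for some $k\ge1$, then $x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a basis of $\fg$ and let $\Phi$ be the matrix of a basis of $D$ that lifts it. By
Proposition \ref{key}, $p^u\Phi$ has entries in $\bZ_p[[V]]$. By \eqref{lower}, $\Phi$ is
invertible over $\bZ_p[[V]][\frac1p]$. So $\det\Phi$ is a power of $p$ times a unit of
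$\bZ_p[[V]]$, and, having constant term $1$, it is a unit. Cramer's rule gives
$p^{u(g-1)}\fg\subset D$. Hence $p^{ug}v_i\in D$ for every coefficient $v_i$ of an element of $D$,
which means that $p^{ug}R=0$. The remaining claims follow from Lemma \ref{Frob}.

(b) Write $x=[\lambda_v]$. By \eqref{zero}, $(1-V^k)\lambda_v\in C_p$. Since $C_p$ is
$q$-adically closed, $\lambda_v\in C_p$, so $x=0$.
\end{proof}

To bound the degrees of relations, we use a variant of Ihara's lemma (compare with
\cite[Lem.~2.5]{Wil95}).

\begin{lemma}\label{descent}
Suppose that $p\mid n$. If $y\in Y_{np^k}$ and $Vy\in Y_n$, then $y\in Y_n$.
\end{lemma}

\begin{proof}
The matrices whose upper right entry is divisible by $p$ form a normal subgroup
$\Gamma'\subset\Gamma_1(n)$ of index $p$, and $T$ generates the quotient. The group
$\delta^{-1}\Gamma'\delta=\Gamma_1(n)\cap\Gamma_0(np)$ is generated by $\Gamma_1(np)$ and the
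unipotent matrix $\mat{1-n}{1}{-n^2}{1+n}$. So, by Lemma \ref{gen}, a homomorphism on $\Gamma'$
that kills the unipotent elements is determined by its germ.

The homomorphism $y'(\gamma):=(Vy)(\delta^{-1}\gamma\delta)$ on $\Gamma'$ kills the unipotent
elements and has germ $y$. Since $T$ fixes $y$, conjugation by $T$ fixes $y'$. As also
$y'(T^p)=0$, we may extend $y'$ to a homomorphism on $\Gamma_1(n)$ by setting $y'(T):=0$. By
Lemma \ref{gen}, this extension agrees with $y$ on $\Gamma_1(np^k)$.

It remains to check that $y'$ kills every unipotent $\gamma\in\Gamma_1(n)\setminus\Gamma'$. Write
$\gamma=1+h\mat{-ac}{a^2}{-c^2}{ac}$ with integers $h,a,c$, and set $e:=\ord_p(n)$. We have
$p\nmid ha$ and $n\mid hac$, so $p^e\mid c$. Conjugation by $\mat10{nj}1$ replaces $c$ by $c+nja$,
so we may assume that $p^{e+k}\mid c$. Then $\gamma\in\Gamma_1(np^k)$, and
$y'(\gamma)=y(\gamma)=0$.
\end{proof}

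\begin{thm}\label{finite}
Set $k:=4g^3g_1$. For $p\mid n$, define subgroups of the finite group $Y:=Y_n[p^{g^2}]$ by
\[
Z':=Z\cap Y,\qquad W_0:=0,\qquad W_{j+1}:=Z'+(VW_j\cap Y),\qquad I_p(A):=Z'\cap VW_k,
\]
where the intersections are formed in $Y_{np}$. Then
\[
\textstyle\Lie\cA/P_n(A)\cong\bigoplus_{p\mid n}I_p(A)
\qquad\text{and}\qquad
\Lie\cA=P_{n^{k+1}}(A).
\]
\end{thm}

\begin{proof}
By \eqref{gap} and Lemma \ref{basic}~(a), the primes $p\nmid n$ do not contribute, and for
$p\mid n$ every relation has its coefficients in $Z'$. We claim that
\begin{equation}\label{Wj}
W_j=Y\cap(Z'+VZ'+\dots+V^{j-1}Z').
\end{equation}
The inclusion `$\subset$' is clear. For the converse, assume \eqref{Wj} for $j$, and let
$x+Vy\in Y$ with $x\in Z'$ and $y\in Z'+\dots+V^{j-1}Z'$. Then $Vy\in Y$, so Lemma \ref{descent}
gives $y\in Y$. Hence $y\in W_j$ and $x+Vy\in W_{j+1}$, as needed.

The $W_j$ therefore increase. By their definition, they are constant from the first repetition
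on. The $\bZ_p$-module $Y$ has length $2g_1\cdot2g\cdot g^2=k$, so $W_k$ contains every $W_j$.
Now write a relation as $x_0=Vy$ with $y\in\sum_iV^iZ'$. By Lemma \ref{descent} and \eqref{Wj},
$y\in W_k$, so $x_0\in I_p(A)$. Conversely, by \eqref{Wj}, every element of $I_p(A)$ is the
constant term of a relation of degree at most $k$. Both claims follow from \eqref{gap} and the
sentence after it.
\end{proof}

\begin{thm}\label{small}
Suppose that $f$ has trivial character and that either $\ord_p(n)\le3$, or $p=2$ and
$\ord_2(n)=4$. Then $R=0$, so that $(\Lie\cA)_{(p)}=P_n(A)_{(p)}$.
\end{thm}

\begin{proof}
Write $n=p^eM$ with $p\nmid M$. If $e\le1$, then $A$ is semistable at $p$, and Lemma
\ref{basic}~(a) applies. So let $e\ge2$; then $a_p=0$ by \cite[Thm.~3]{AL70}. On $T$-invariant
germs, set $Uy:=\sum_{j\bmod p}y|\mat1j0p$. We have $UV=p$ and
$U[\lambda_v]=[\lambda_{a_pv}]=0$. The elements of $Z$ are fixed by $\Gamma_0(n)$. Each
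Atkin--Lehner matrix of level $n$, for instance $w_n:=\mat0{-1}n0$, acts on $Z$ by a sign, because
it acts by the same sign on all the conjugates of $f$.

Suppose that $R\ne0$. After multiplying a nonzero relation by a power of $p$ and dividing it by a
power of $V$, we obtain a relation with $px_i=0$ for all $i$ and $x_0\ne0$. Thus
\[
\textstyle x_0=Vy\qquad\text{with}\qquad y:=-\sum_{i\ge1}V^{i-1}x_i,\qquad y|T=y,\qquad Uy=0.
\]
Set $N:=n/p^2$. Since $\delta w_n\delta^{-1}=p\,w_N$, we have $y|w_N=\pm y$. So $y$ is fixed by
$T$ and by $w_NT^{-1}w_N^{-1}=\mat10N1$, hence by $\Gamma_1(N)$ (Lemma \ref{gen}). It is also
fixed by $\delta\Gamma_0(n)\delta^{-1}$, which surjects onto $\Gamma_0(N)/\Gamma_1(N)$. Thus
$\Gamma_0(N)$ fixes $y$.

\emph{The cases $e=2$ and $e=3$.} We first claim that $\Gamma_0(M)$ fixes $y$. For $e=2$ we have
$N=M$. For $e=3$, let $w'$ be an Atkin--Lehner matrix of level $n$ and determinant $p^3$. Then
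$w:=p^{-1}\delta w'\delta^{-1}$ is an Atkin--Lehner matrix of level $N=pM$ and determinant $p$,
and $y|w=\pm y$. The identity and the matrices $w\delta^{-1}T^j$ for $j\bmod p$ represent
$\Gamma_0(N)\backslash\Gamma_0(M)$. So the trace of $y$ to $\Gamma_0(M)$ is $y+U(y|w)=y$, and the
claim follows.

The Hecke operator $U+V$ preserves $\Gamma_0(M)$-invariants, so $\Gamma_0(M)$ also fixes
$Vy=(U+V)y$. Any Atkin--Lehner matrix $w$ of level $pM$ and determinant $p$ lies in
$\Gamma_0(M)\delta$ and has $w^2\in p\,\Gamma_0(M)$. Therefore,
\[
y=y|w^2=(Vy)|w=V^2y.
\]
Then $V^2x_0=x_0$, contrary to Lemma \ref{basic}~(b).

\emph{The case $p^e=2^4$.} By \cite[Thm.~7]{AL70}, $f$ is the twist by the character of $\bQ(i)$
of a newform $f'$ of level $n'=2^{e'}M$ with $e'\le3$.

Suppose first that $e'\ge2$, so that $f(\tau+\frac14)=if'(\tau)$, and likewise for the conjugates
of $f$. Then $w_{n'}$ acts by a sign on $x_0|T^{1/4}$. Since $Uy=0$ and $2y=0$, the matrix
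$T^{1/2}$ fixes $y$, so $T^{1/4}$ fixes $x_0$. As $2x_0=0$, both $w_{n'}$ and $w_n$ fix $x_0$.
Their product is a scalar multiple of $\delta^{4-e'}$, contrary to Lemma \ref{basic}~(b).

Suppose now that $e'\le1$, so that the twist $A'$ of $A$ by $\bQ(i)$ is semistable at $2$. Since
$L_2=1$, by Lemma \ref{basic}~(a) it suffices to show that $2$ kills the unipotent group $G$. We
view $A$ as the kernel of the trace in $\Res_{\bQ(i)/\bQ}A'_{\bQ(i)}$. Multiplication by $2$ on
$A$ factors through this inclusion. By semistability, $\cA'^0$ commutes with base change to
$\bZ_2[i]$, so it suffices to show the vanishing of the induced map
\[
G\to\bigl(\Res_{\bZ_2[i]/\bZ_2}\cA'^0_{\bZ_2[i]}\bigr)_{\bF_2}.
\]
Its composite with the projection to the semiabelian variety $\cA'^0_{\bF_2}$ vanishes. Hence its
image lies in the vector group of those points of $\widehat{\cA'}$ whose coordinates are
$(1+i)z\bmod2$ with $z\in\overline{\bF}{}_2^{\,g}$. Each point of $G(\overline{\bF}_2)$ lifts to
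the Witt vectors of $\overline{\bF}_2$, and the image of the lift has trace zero. If $\beta$ is the
bilinear term of the group law of $\widehat{\cA'}$, then this trace has coordinates
$2(z+\beta(z,z))$ modulo $(1+i)^3$. So the image of $G$ lies in the locus $z+\beta(z,z)=0$. The
origin is an isolated point of this locus and $G$ is connected, so the image is zero.
\end{proof}

The bound at $2$ in Theorem \ref{small} cannot be improved.

\begin{thm}\label{counter}
There are a newform $f$ with trivial character and $\ord_2(n)=5$ and an abelian surface $A$ as in
\S\ref{setup} for which $[\Lie\cA:P_n(A)]$ is even.
\end{thm}

\begin{proof}
The elliptic curve $E\colon y^2=x^3-11x+14$ has conductor $32$ and complex multiplication by
$\bZ[2i]$. Its Hecke character $\chi$ has conductor $(1+i)^3$. Let $F$ be the cubic field defined
by $X^3-3X-4$. This polynomial has discriminant $-324$ and a simple root modulo $2$. So
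$F\otimes\bQ_2\cong\bQ_2\times\bQ_2(i)$, and the Galois closure of $F$ is cut out by a cubic
character $\eta$ of $\bQ(i)$ that ramifies exactly at $3$. We set
\[
A:=(\Res_{F/\bQ}E_F)/E .
\]
Its Galois representation is the sum of those induced from $\chi\eta$ and $\chi\eta^{-1}$. The
theta series of these two characters form a Galois orbit of newforms with trivial character. Their
level $n$ is $2^5$ times a power of $3$ that is divisible by $9$. If $f$ is one of them, then $A$
is isogenous to $A_f$ and $a_2=a_3=0$.

The variety $A$ is the twist of $E^2$ given by the $S_3$-lattice $\bZ^3/\bZ\cong\bZ[\zeta_3]$, and
its endomorphism $2i\otimes\sqrt{-3}$ is defined over $\bQ$. So $\End(A)$ contains
$\bZ[2\sqrt3]$ and is maximal away from $2$. For $\ell\ge5$, the element
$a_\ell=\Frob_\ell+\ell\Frob_\ell^{-1}$ preserves $T_2A$. Thus $\cO_f\subset\End(A)$.

We have $A_{\bQ_2}\cong\Res_{\bQ_2(i)/\bQ_2}E_{\bQ_2(i)}$. Over $\bQ_2(i)$, the curve $E$ has the
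equation
\[
y^2+(1+i)xy=x^3+ix^2+2x+3i,
\]
because the invariants $(c_4,c_6)=(-132,-1512i)$ of the latter are those of $E$ divided by
$(1+i)^4$ and $(1+i)^6$. The discriminant is $-8$, so this equation is minimal. It identifies
$\fg$ with $\bZ_2[i]$, and its formal exponential is $z-\frac{1+i}2z^2+\cdots$. If $v\in P_n(A)$,
then $\lambda_v=vq+O(q^3)$ lies in $C_2$, so $\frac{1+i}2v^2\in\bZ_2[i]$. Therefore,
$P_n(A)\subset(1+i)\bZ_2[i]\subsetneq\fg$.
\end{proof}

\section{The Manin constant of a newform quotient}

We finish by deducing Theorem \ref{main} and two consequences that hold at every level.

\subsection{An optimal quotient}\label{optimal}
We fix an optimal newform quotient $\pi\colon J_H\twoheadrightarrow A$ with newform $f$ of level
$n$, so that \S\ref{level} applies to $A$. As a parametrization, $\pi$ is $\lambda_{\partial\pi}$.
Thus $\pi^*\omega$ has an integral $q$-expansion if and only if $\omega$ takes integral values on
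$\cO_f\cdot\partial\pi$. By duality,
\begin{equation}\label{index}
c_\pi=[\Lie\cA:\cO_f\cdot\partial\pi].
\end{equation}
Every homomorphism $J_1(n)\to A$ factors through $A_f$. In particular, $\pi$ gives an isogeny
$A_f\to A$, whose kernel we call $\Xi$. The Cartier dual of $\Xi$ is a subgroup of
$\Ker(J_H\to J_1(n))$, which in turn embeds into the Cartier dual of the constant Galois group of
$X_1(n)\to X_H$. So $\Xi$ is constant (compare with \cite[Lem.~2.12]{Ces18}), and restriction to
$\Xi$ gives an injection
\begin{equation}\label{End}
\Hom(J_1(n),A)/(\End(A)\cdot\pi)\hookrightarrow\Hom(\Xi(\bQ),A(\bQ)).
\end{equation}

\begin{thm}\label{formula}
With $m:=n^{1+4g^3g_1}$ and with the groups $I_p(A)$ of Theorem \ref{finite},
\[
c_\pi=[P_m(A):\cO_f\cdot\partial\pi]
=[\Hom(J_1(n),A):\cO_f\cdot\pi]\cdot\prod_{p\mid n}\#I_p(A).
\]
Moreover, for a prime $p$,
\begin{enumerate}
\item[(a)] $I_p(A)=0$ if $p\mid n$ and the assumptions of Theorem \ref{small} hold;
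\item[(b)] $[\Hom(J_1(n),A):\cO_f\cdot\pi]$ and $[\End(A):\cO_f]$ have the same $p$-part if
$A(\bQ)[p]=0$ or $p\nmid\#\Ker(J_H\to J_1(n))$;
\item[(c)] $\pi$ is smooth on N\'eron models over $\bZ_p$ if $p\nmid c_\pi$.
\end{enumerate}
\end{thm}

\begin{proof}
By \S\ref{setup}, $\partial$ identifies $\Hom(J_1(n),A)$ with $P_n(A)$. The formulas therefore
follow from \eqref{index} and Theorem \ref{finite}. Part (a) follows from Theorem \ref{small}, and
(b) from \eqref{End}. For (c), Proposition \ref{lift} applied to the map $X_1(n)\to J_H$ shows that
the image of $\Lie\mathcal J_H\to\Lie\cA$ contains $\partial\pi$. This image is stable under the
Hecke operators, so it contains $\cO_f\cdot\partial\pi$. If $p\nmid c_\pi$, then the map on Lie
algebras is thus surjective over $\bZ_p$, which gives smoothness.
\end{proof}

\begin{rem}
For the counterexample of level $431$ in \cite[Thm.~5.10]{Ces18}, the constant $c_\pi$ is even and
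the Shimura subgroup has odd order \cite[Rem.~5.12]{Ces18}. Theorem \ref{formula} explains this
counterexample: the quotient has endomorphisms that do not come from Hecke operators.
\end{rem}

At primes that divide $n$ to a high power, the following criterion is still available.

\begin{lemma}\label{socle}
In the setting of \S\ref{setup}, let $\cO\subset\End(A)$ be an order and $\fm\subset\cO$ a maximal
ideal of residue characteristic $p$. If $Z[\fm]$ has dimension $1$ over $\cO/\fm$, then
$(\Lie\cA)_\fm=P_n(A)_\fm$.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{gap}, $R[\fm]\ne0$. Then a generator $x$ of $Z[\fm]$ satisfies $h(V)x=0$ in
$\cY$ for a nonzero polynomial $h$ over the finite field $\cO/\fm$. Such an $h$ divides
$V^i(1-V^k)$ for some $i\ge0$ and $k\ge1$. So $V^kx=x$, contrary to Lemma \ref{basic}~(b).
\end{proof}

\begin{cor}\label{Gor}
If $H=\Gamma_1(n)$ and $\End(A)$ is Gorenstein, for instance, if $g\le2$, then
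$c_\pi=[\End(A):\cO_f]$.
\end{cor}

\begin{proof}
With $\cO:=\End(A)$, we have $P_n(A)=\cO\cdot\partial\pi$. The Gorenstein property says that every
$(K/\cO)[\fm]$ has dimension $1$. So Lemma \ref{socle} gives $\Lie\cA=\cO\cdot\partial\pi$, and
\eqref{index} applies.
\end{proof}

\begin{thm}\label{mult-one}
Let $\fm\subset\cO_f$ be a maximal ideal of residue characteristic $p$, set
$\Lambda:=H_1(A(\bC),\bZ)$, and suppose that $\Lambda_\fm$ is free over $(\cO_f)_\fm$, as happens
when $H_1(X_H(\bC),\bZ)/\fm$ has dimension $2$. If $p=2$ and $H\ne\Gamma_1(n)$, suppose also that
$\Gal(\overline\bQ/\bQ)$ acts nontrivially on $\Lambda/\fm\Lambda$. Then the $\fm$-part of
Conjecture \ref{conj} holds, that is,
\[
(\Lie\cA)_\fm=(\cO_f)_\fm\cdot\partial\pi .
\]
\end{thm}

\begin{proof}
Let $\Lambda_1\subset\Lambda$ be the homology lattice of $A_f$. The Galois action on
$\Lambda/\Lambda_1\cong\Xi$ is trivial, and $\Xi=0$ if $H=\Gamma_1(n)$. For odd $p$, complex
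conjugation acts nontrivially on $\Lambda/\fm\Lambda$. So in all cases
$\Lambda_1\not\subset\fm\Lambda$, that is, $\Lambda_1$ contains a member of a basis of
$\Lambda_\fm$.

Let $\fd\subset K$ be the dual of $\cO_f$ for the trace form, and let $A'$ be the quotient of $A$
by the Galois stable finite subgroup $\fd\Lambda/\Lambda$. We identify $\Lie A'$ with $\Lie A$.
Then
\[
P_n(A')=\{c\in K:c\Lambda_1\subset\fd\Lambda\}\cdot\partial\pi,
\qquad\text{so}\qquad P_n(A')_\fm=\fd_\fm\cdot\partial\pi .
\]
The $\fm$-torsion of $K/\fd\cong\Hom(\cO_f,\bQ/\bZ)$ has dimension $1$, so Lemma \ref{socle} gives
$(\Lie\cA')_\fm=\fd_\fm\cdot\partial\pi$. Every element of $\fd$ defines a homomorphism $A\to A'$,
whence $\fd\cdot(\Lie\cA)_\fm\subset\fd_\fm\cdot\partial\pi$. Since
$\{c\in K:c\fd\subset\fd\}=\cO_f$, the claim follows.
\end{proof}

\begin{rem}
For $g=1$, Lemma \ref{socle} applies at every prime and gives $\Lie\cA=P_n(A)$, which recovers the
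conjecture of Stevens proved in \cite{CLN26}. For an optimal quotient of $J_H$ it then gives
$A_f[c_\pi]\subset\Xi$, so $c_\pi\le2$ by the Weil pairing. The value $2$ is excluded by a separate
argument in \cite[\S5]{CLN26}.
\end{rem}

\end{document}
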